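# Succinct Polyline Drawing of Series-Parallel Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to draw any $n$-vertex series-parallel graph on the integer grid, without crossings and with at most two bends per edge, in area $n\cdot 2^{(1+o(1))\sqrt{\log n\log\log n}}$. The best previous bound for polyline drawings was $O(n^{3/2})$. Our bound is optimal, including the constant in the exponent, however many bends are allowed. Bends cannot be avoided, for we also show that some series-parallel graphs need area $\Omega(n^{1.01})$ when their edges are straight. Our construction combines a heavy path decomposition with a system of buffer zones. It also gives straight-line drawings in which the longest edge is only $O(\log n)$ times as long as the shortest, which is again optimal.

## 1 Introduction

One of the oldest questions in graph drawing is how much room a planar graph needs. In this problem we are given an $n$-vertex planar graph, and we must place its vertices at points of the integer grid and draw its edges without crossings. In a *straight-line* drawing each edge is a segment. In a *polyline* drawing each edge is a chain of segments whose bends are also grid points. The *width* and *height* of a drawing are the side lengths of its bounding box, and its *area* is the number of grid points in that box. The area measures the size of a circuit layout or of a picture at fixed resolution, and its logarithm is the number of bits needed to name a position.

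For planar graphs in general the worst-case area is quadratic, while for trees and outerplanar graphs it is nearly linear. Between these classes lie the *series-parallel graphs*, which we take to be the graphs of treewidth at most two. For them the known upper and lower bounds have remained polynomially far apart, even when bends are allowed.

All logarithms in this paper have base two, and we write
$$\lambda(n)=\sqrt{\log n\,\log\log n}.$$

### 1.1 Prior Related Work

De Fraysseix, Pach, and Pollack [8] and Schnyder [16] give straight-line drawings of planar graphs in area $O(n^2)$. Chan [6, 7] gives near-linear area bounds for trees, and Frati, Patrignani, and Roselli [13] give one for outerplanar graphs.

Biedl [2] shows that series-parallel graphs have polyline drawings of area $O(n^{3/2})$. She also obtains area $O(fn\log n)$ when at most $f$ components are combined in any parallel composition. In the other direction, Frati [12] proves a lower bound of $\Omega(n2^{\sqrt{\log n}})$ for both polyline and straight-line drawings. His proof has two parts. The first, which strengthens a result of Biedl, Chan, and López-Ortiz [3], shows that every drawing of $K_{2,n}$ has a side of length $\Omega(n)$. The second constructs graphs for which both sides have length $\Omega(2^{\sqrt{\log n}})$. Closing the gap between Biedl's and Frati's bounds is among the open problems surveyed by Di Battista and Frati [9].

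A related measure is the *edge-length ratio* of a planar straight-line drawing with real coordinates, the length of its longest edge divided by that of its shortest. For series-parallel graphs, Borrazzo and Frati [5] achieve ratio $O(n^{0.695})$, and Bekos *et al.* [1] improve this to $O(\sqrt n)$. Blažej, Fiala, and Liotta [4] show that ratio $\Omega(\log n)$ is sometimes necessary.

### 1.2 The Importance of Long Edges

Since $K_{2,n}$ already forces one side of a drawing to be linear, the area problem is really about the other side, which we take to be the height. Define the *span* of an edge to be the vertical distance between its endpoints. A small subgraph attached at the two ends of an edge can be hidden in a thin neighborhood of that edge, provided that the span is large enough. Conversely, if sufficiently many such subgraphs are attached, then the span must be large. So we are led to ask how tall a drawing has to be when *every* edge has span at least $D$.

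Our answer uses heavy paths, as Eppstein and Goodrich [11] do for succinct greedy embeddings in the hyperbolic plane. They apply the heavy path decomposition of Sleator and Tarjan [17] to reduce a tree to logarithmic depth, and they separate consecutive levels by buffer zones whose width $D$ is large enough to absorb everything that happens within a level. In our setting the analogous buffer zones are horizontal strips. A heavy path of any length fits between a constant number of them, so that height $O(D\log n)$ suffices. This logarithmic factor turns out to be necessary, and it is the source of the factor $\log\log n$ in $\lambda(n)$.

### 1.3 Our Results

In this paper, we settle the polyline area problem for series-parallel graphs by showing that the worst-case area is
$$n\cdot 2^{(1\pm o(1))\lambda(n)}.$$
The upper bound uses two bends per edge, and the lower bound allows any number. The same proofs show that $2^{(1\pm o(1))\lambda(n)}$ horizontal lines are sufficient, and sometimes necessary, to hold the vertices of a straight-line drawing. Along the way we show that the worst-case edge-length ratio is $\Theta(\log n)$.

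We also prove that straight-line grid drawings sometimes need area $\Omega(n^{1.01})$. Thus the near-linear bounds for trees and outerplanar graphs do not extend to series-parallel graphs, and bends save a polynomial factor. We do not determine the correct exponent for straight-line drawings.

## 2 Bundles and Lens Drawings

A *2-tree* is a graph built from a single edge by repeatedly adding a vertex adjacent to both ends of an existing edge. It is well known that every series-parallel graph with at least two vertices is a spanning subgraph of a 2-tree, so we need only draw 2-trees.

We describe them recursively. A *bundle* on $st$ consists of a *base* edge $st$ and zero or more *ears*. An ear consists of a new vertex $x$, its *apex*, together with a bundle on $sx$ and a bundle on $xt$, its *sides*. The two sides share only $x$, and different ears share only $s$ and $t$. Every bundle is a 2-tree, and every 2-tree is a bundle on its first edge. Each edge of a bundle is the base of exactly one bundle of this recursive description, and we speak of the ears *on* that edge.

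The *weight* of a bundle or an ear is its number of vertices other than $s$ and $t$. When we add the base edge to a single ear, we obtain a bundle of the same weight.

An ear remains connected when $s$ and $t$ are removed, since each of its remaining vertices, except the apex, has a remaining neighbor that was added earlier. This has the following consequence.

**Lemma 1.** *Consider three ears on $st$ in any planar drawing. One of them lies, apart from $s$ and $t$, strictly inside the four-cycle formed by $s$, $t$, and the apexes of the other two.*

*Proof.* The three paths from $s$ to $t$ through the apexes divide the plane into three regions, and the unbounded region is bounded by two of these paths. The third apex lies inside the cycle that these two form. Its ear, with $s$ and $t$ removed, is connected and does not meet that cycle. ∎

Before working on the grid, we work in a more forgiving model in which only the $y$-coordinates must be integers. A *lens drawing* of height $R$ of a bundle on $st$ is a planar straight-line drawing in which

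- all vertices have integer $y$-coordinates and no edge is horizontal,
- $s$ and $t$ have $y$-coordinates $0$ and $R$, in either order, and
- all other vertices have $y$-coordinates strictly between $0$ and $R$.

Such a drawing can be squeezed against any edge of the right span.

**Lemma 2.** *Let $uv$ be an edge of span $R>0$ in a planar straight-line drawing $\Gamma$ with integer $y$-coordinates. Let $P$ be a bundle on $uv$ whose other vertices are not in $\Gamma$. If $P$ has a lens drawing of height $R$, then $P$ can be added to $\Gamma$ without crossings, so that its edges keep their spans and its new vertices have integer $y$-coordinates strictly between those of $u$ and $v$.*

*Proof.* Reflect and translate the lens drawing so that $u$ and $v$ have the same $y$-coordinates as in $\Gamma$. Then shear and translate it horizontally so that both lie on the $y$-axis. It is now contained in a rhombus having $uv$ as a diagonal.

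Let $e(y)$ be the horizontal coordinate of the edge $uv$ of $\Gamma$ at height $y$, and apply the affine map $(\xi,y)\mapsto(e(y)+\varepsilon\xi,\,y)$. The other edges of $\Gamma$ at $u$ and $v$ leave these vertices in different directions from $uv$, and the rest of $\Gamma$ is at positive distance from $uv$. So, for small $\varepsilon>0$, the image of the rhombus meets $\Gamma$ only in $uv$. ∎

The lemma may be applied repeatedly to the same edge. In particular, to find a lens drawing of height $R$ for a bundle, it suffices to find one for each of its ears.

## 3 Heavy Paths and Buffer Zones

Fix a threshold $\tau>0$, and call an ear *large* if its weight exceeds $\tau$. The *core* of a bundle is what remains when we delete all ears that are not large, at every level of the recursion. In this section we draw the core so that all of its edges are long.

Suppose that we are given integers $\ell\ge1$, $D\ge 2^\ell$, and $R\ge(5\ell+1)D$, and a bundle $P$ on $st$ of weight at most $2^\ell\tau$. Suppose also that $P$ has just one ear, which is large. We call a bundle *light* if its weight is at most $2^{\ell-1}\tau$.

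We begin by following a heavy path. Let $e_0=st$. If there is a large ear on $e_{i-1}$, let $x_i$ be the apex of the heaviest one, let $e_i$ be the base of its heavier side, and let $f_i$ be the base of its other side. Ties are broken arbitrarily. We stop at an edge with no large ear. Each triple $e_{i-1},e_i,f_i$ forms a triangle. The bundle on $f_i$ is light, and so is each ear on $e_{i-1}$ other than the one we followed, because in both cases there is a disjoint part of $P$ of at least the same weight.

Next we assign $y$-coordinates, so that every $e_i$ has a *low* end and a *high* end. The vertex $s$ is low, with $y(s)=0$, and $t$ is high, with $y(t)=R$. In passing from $e_{i-1}$ to $e_i$, the vertex $x_i$ replaces one endpoint $p$.

- If $p$ is low, then $x_i$ is low. We set $y(x_i)=2D$ if $y(p)=D$, and $y(x_i)=D$ otherwise.
- If $p$ is high, then $x_i$ is high. We set $y(x_i)=R-2D$ if $y(p)=R-D$, and $y(x_i)=R-D$ otherwise.

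Thus each $f_i$ crosses a buffer zone of width exactly $D$, and each $e_i$ has span at least $R-4D$.

We choose the horizontal coordinates one at a time, maintaining the invariant that a horizontal ray going right from any point of the latest edge $e_i$ meets nothing else in the drawing. Suppose that this holds for $e_{i-1}$. As $x_i$ moves to the right along its row, its two edges approach the horizontal rays from the ends of $e_{i-1}$. No earlier edge is horizontal, so when $x_i$ is far enough away the new triangle meets the earlier drawing only in $e_{i-1}$. The edge $e_i$ lies on the right boundary of this triangle. Any part of $e_i$ outside the vertical range of $e_{i-1}$ lies to the right of the whole earlier drawing, again when $x_i$ is far enough away. So the invariant is restored. We obtain a planar drawing in which all the triangles are empty.

Finally, we use these triangles to hold the apexes of the large ears on the edges $f_i$. Since the bundle on $f_i$ is light, it has fewer than $2^{\ell-1}\le D$ large ears. Suppose that both ends of $f_i$ are low. The third vertex of its triangle is then high. We place the apexes on the segment from the midpoint of $f_i$ to this third vertex, at distinct heights chosen from
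$$R-3D,\ R-3D+1,\ \dots,\ R-2D-1 .$$
These points are interior to the triangle, because $R\ge6D$. We join each of them to both ends of $f_i$, creating nested triangles whose new edges have span at least $R-5D$. If both ends of $f_i$ are high, we proceed symmetrically, using the heights $2D+1,\dots,3D$.

**Lemma 3.** *Let $\ell\ge0$ and $D\ge2^\ell$ be integers, and let $P$ be a bundle of weight at most $2^\ell\tau$. For every integer $R\ge(5\ell+1)D$, the core of $P$ has a lens drawing of height $R$ in which every edge has span at least $D$.*

*Proof.* We use induction on $\ell$, keeping $\tau$ and $D$ fixed. If $P$ has no large ear, and in particular if $\ell=0$, then its core is a single edge. Otherwise, by Lemma 2, we may assume that $P$ has exactly one ear, which is large, and we apply the construction above.

Every edge drawn so far has span at least $D$. The parts of the core that remain come from the other large ears on the edges $e_i$, and from the sides of the large ears on the edges $f_i$. Each is the core of a light bundle, whose base has been drawn with span at least
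$$R-5D\ \ge\ \bigl(5(\ell-1)+1\bigr)D .$$
By induction it has a lens drawing whose height is exactly that span and whose edges have span at least $D$. We insert these drawings using Lemma 2. ∎

Even without discarding any ears, this lemma answers the question about edge lengths.

**Theorem 1.** *Every $n$-vertex series-parallel graph has a planar straight-line drawing with edge-length ratio $O(\log n)$.*

*Proof.* Extend the graph to a 2-tree, and apply Lemma 3 with $\tau=1/2$, $\ell=\lceil\log 2n\rceil$, $D=2^\ell$, and $R=(5\ell+1)D$. All ears are large, so the whole graph is drawn, with all spans between $D$ and $(5\ell+1)D$. Compressing the drawing horizontally makes the length of each edge arbitrarily close to its span. ∎

By the lower bound of Blažej, Fiala, and Liotta [4], this ratio is optimal up to a constant factor.

## 4 Succinct Drawings on the Grid

We now make the buffer zones wide enough to hold the ears that were deleted from the core. Let $H(N)$ be the least integer such that every bundle of weight at most $N$ has a lens drawing of every integer height $R\ge H(N)$. For example, $H(1)=2$.

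**Lemma 4.** *If $q$ is a positive integer and $H(N)\le2^q$, then $H(2^qN)\le(5q+1)2^q$.*

*Proof.* Apply Lemma 3 with $\tau=N$, $\ell=q$, and $D=2^q$. Each maximal deleted ear has weight at most $N$ and is attached to an edge of the core. That edge has span at least $2^q\ge H(N)$, so the ear can be inserted by Lemma 2. ∎

Roughly, multiplying the weight by the current height multiplies the height by its own logarithm. We will meet the same recurrence in the lower bound, so we solve it in a form that covers both uses. We write $a_j\sim b_j$ when $a_j/b_j\to1$.

**Lemma 5.** *Suppose that $q_j\to\infty$, that $q_{j+1}-q_j\sim\log q_j$, and that $r_{j+1}-r_j\sim q_j$. Then $q_j\sim\sqrt{r_j\log r_j}$ and $r_{j+1}\sim r_j$.*

*Proof.* Let $\varphi(q)=q^2/\log q$, so that $\varphi'(q)\sim2q/\log q$. Since $q_{j+1}\sim q_j$, we have
$$\varphi(q_{j+1})-\varphi(q_j)\ \sim\ 2q_j\ \sim\ 2(r_{j+1}-r_j).$$
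Summing these increments gives $\varphi(q_j)\sim2r_j$. Hence $\log r_j\sim2\log q_j$, and $q_j^2\sim2r_j\log q_j\sim r_j\log r_j$. In particular $q_j=o(r_j)$, which gives the second claim. ∎

It remains to move a lens drawing onto the grid. We use the standard device of giving each edge its own column [10]. The order of the columns comes from a theorem of Guibas and Yao [14]: *finitely many pairwise disjoint compact convex sets in the plane can be linearly ordered so that, whenever a horizontal line meets two of them, the one on the left comes first.*

**Lemma 6.** *If an $n$-vertex bundle has a lens drawing of height $R$, then it has a planar polyline grid drawing of width less than $3n$ and height $3R$, with at most two bends per edge.*

*Proof.* Multiply all $y$-coordinates by three. For each edge $uv$ with $y(u)<y(v)$, take the part of it between heights $y(u)+1$ and $y(v)-1$. These $2n-3$ segments and the $n$ vertices are pairwise disjoint. Order them as in the theorem of Guibas and Yao, and move the $i$th object into column $i$ without changing $y$-coordinates. Each segment becomes vertical, and we join its two ends to the endpoints of its edge.

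Every grid row now meets the same vertices and edges as before, in the same order. Between consecutive rows, both drawings consist of straight segments joining corresponding points. Whether two such segments cross depends only on the orders along the two rows, so the new drawing is planar. ∎

**Theorem 2.** *Every $n$-vertex series-parallel graph has a planar straight-line drawing with its vertices on $2^{(1+o(1))\lambda(n)}$ horizontal lines. It also has a planar polyline grid drawing, with at most two bends per edge, of area at most $n\cdot2^{(1+o(1))\lambda(n)}$.*

*Proof.* Let $r_0=0$ and $q_0=1$, and define
$$r_{j+1}=r_j+q_j,\qquad q_{j+1}=q_j+\lceil\log(5q_j+1)\rceil .$$
By Lemma 4 and induction, $H(2^{r_j})\le2^{q_j}$. Choose the least $j$ with $2^{r_j}\ge n$. By Lemma 5 we have $r_j\sim\log n$ and $q_j\sim\lambda(n)$. So any $n$-vertex 2-tree has a lens drawing of height $2^{(1+o(1))\lambda(n)}$, and Lemma 6 converts it to a grid drawing of the stated area. ∎

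## 5 A Matching Lower Bound

We show in this section that neither long edges nor the logarithmic number of buffer zones can be avoided. By a *row drawing* we mean a planar polyline drawing whose vertices and bends have integer $y$-coordinates. Every polyline grid drawing is a row drawing. So, after relabeling its lines $0,1,2,\dots$ and bending its edges where they cross these lines, is every straight-line drawing on horizontal lines.

The *strip* of an edge is the closed horizontal strip bounded by the lines through its endpoints. Our first lemma is a form of the argument by which Frati [12] confines one of many parallel components.

**Lemma 7.** *In a row drawing of height at most $h$, among any $2h+1$ ears on an edge $st$, at least one lies within the strip of $st$.*

*Proof.* Assume that $y(s)\le y(t)$. The highest point of an ear has an integer $y$-coordinate. No three ears can have their highest points at the same height $Y>y(t)$. For, by Lemma 1, one of them would lie, apart from $s$ and $t$, strictly inside a cycle that never rises above $Y$.

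Thus there are at most two ears rising above the strip for each row above it. Symmetrically, there are at most two ears descending below the strip for each row below it. There are at most $h$ rows outside the strip. ∎

Call an edge *tame* if it is drawn within its own strip. Let $B(0)$ be a single edge, and let $B(d)$ be the bundle with three ears, all of whose sides are copies of $B(d-1)$. The graph $B(d)$ has at most $7^d$ edges.

**Lemma 8.** *Let $\Gamma$ be a planar polyline drawing of $B(3d)$ in which every edge is tame and has span at least $\sigma>0$. Then $\Gamma$ has height at least $(d+1)\sigma$.*

*Proof.* We use induction on $d$, the case $d=0$ being immediate. For $d\ge1$, consider the triangle formed by the base edge and one apex, and let $x$ be its vertex of middle height. Then $x$ is at least $\sigma$ above the bottom of $\Gamma$ and at least $\sigma$ below the top. It is an endpoint of an edge $xx'$ of this triangle that is the base of a copy of $B(3d-1)$.

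Consider the cyclic order around $x$ of the edges that belong to the three ears on $xx'$. Call such an edge *upward* or *downward* according to the position of its other endpoint. By tameness, upward edges leave $x$ in the closed upper halfplane and downward edges leave in the closed lower halfplane. So the cyclic order changes between the two types at most twice.

The edges of each ear are also consecutive in this order. Otherwise, two edges $a_1,a_2$ of one ear would separate two edges $b_1,b_2$ not in that ear. The edges $a_1,a_2$, together with a path in their ear avoiding $x$ and $x'$, would form a cycle with $b_1$ and $b_2$ on opposite sides. But the far ends of $b_1$ and $b_2$ are connected through their own ears and $x'$, without meeting this cycle.

It follows that in one of the three ears all edges at $x$ have the same type, say upward. Let $z$ be the apex of this ear. The bundle on $xz$ is a copy of $B(3d-2)$, and both $z$ and the three apexes on $xz$ lie above $x$. By Lemma 1, one of the ears on $xz$ is enclosed by a four-cycle through $x$, $z$, and two of these apexes. By tameness, that cycle never descends below $x$.

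The enclosed ear contains a copy of $B(3d-3)$, which therefore lies at least $\sigma$ above the bottom of $\Gamma$. By induction this copy has height at least $d\sigma$, and the result follows. The downward case is symmetric. ∎

We combine these lemmas as follows. Suppose that $A$ is a bundle with $N\ge3$ vertices, all of whose row drawings have height at least a positive integer $\sigma$. Given an integer $d\ge1$, we form a bundle $A'$ from $B(3d)$ by adding $2d\sigma+1$ new ears on each of its edges. Each new ear has a copy of $A$ as one side and a single edge as the other. Each therefore contributes $N-1$ vertices, and the number $N'$ of vertices of $A'$ satisfies
$$\sigma N\ \le\ N'\ \le\ 7^{3d}(2d\sigma+2)N. \tag{1}$$

**Lemma 9.** *Every row drawing of $A'$ has height greater than $d\sigma$.*

*Proof.* Suppose that some row drawing has height at most $d\sigma$. By Lemma 7, each edge $uv$ of $B(3d)$ has a new ear that lies within the strip of $uv$. This ear contains a copy of $A$, so $uv$ has span at least $\sigma$. Redraw $uv$ along the two-edge path through the apex of this ear.

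The paths chosen for different edges are internally disjoint. They form a planar drawing of $B(3d)$ whose edges are tame and have span at least $\sigma$. By Lemma 8 it has height at least $(d+1)\sigma$, a contradiction. ∎

To pass from height to area we use the following theorem of Frati [12]: *there is a constant $c>0$ such that every planar straight-line or polyline grid drawing of $K_{2,m}$ has width or height at least $cm$.*

**Theorem 3.** *For every sufficiently large $n$ there is an $n$-vertex 2-tree such that each of its row drawings has height at least $2^{(1-o(1))\lambda(n)}$, and each of its planar polyline grid drawings has area at least $n\cdot2^{(1-o(1))\lambda(n)}$.*

*Proof.* A triangle needs height at least one. So Lemma 9, with $d=16$, gives a bundle $A_0$ that needs height at least $\sigma_0=16$. Given $A_j$ and $\sigma_j$, let
$$q_j=\log\sigma_j,\qquad d_j=\lceil q_j/\log q_j\rceil,\qquad \sigma_{j+1}=d_j\sigma_j,$$
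and let $A_{j+1}$ be the bundle constructed from $A_j$ with $d=d_j$ and $\sigma=\sigma_j$. By Lemma 9, every row drawing of $A_j$ has height at least $\sigma_j$.

Let $r_j$ be the logarithm of the number of vertices of $A_j$. We have $q_j\to\infty$ and $q_{j+1}-q_j=\log d_j\sim\log q_j$. By (1), we also have $r_{j+1}-r_j=q_j+O(d_j)\sim q_j$. Choose the largest $j$ for which $A_j$ has at most $n/2$ vertices. Lemma 5 gives $r_j\sim\log n$ and $q_j\sim\lambda(n)$.

Add ears of weight one on the base of $A_j$ until there are exactly $n$ vertices. The resulting 2-tree needs height $\sigma_j$, and it contains $K_{2,m}$ with $m\ge n/2$. In a grid drawing, the height bound applies in both coordinate directions, so both sides have length at least $\sigma_j$. By Frati's theorem one side has length at least $cn/2$. The area is therefore at least $cn\sigma_j/2$. ∎

## 6 Straight-Line Drawings on the Grid

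The drawings of Section 3 have straight edges and few rows, but their horizontal coordinates may grow very quickly. We now show that some such cost is unavoidable. Among many nested triangles, either the areas shrink rapidly or some of the triangles nearly coincide, and in the second case the ears between them are confined in height. Blažej, Fiala, and Liotta [4] use nested triangles in a similar spirit, tracking their areas and perimeters.

Let $C(0)$ be a single edge, and let $C(d)$ be the bundle with $2^{13}$ ears, all of whose sides are copies of $C(d-1)$. Then $C(d)$ has $\Theta(2^{14d})$ vertices, and it contains $C(d')$ for every $d'\le d$. The *hull area* of a drawn subgraph is the area of its convex hull. Given a number $R$, we call an edge *$R$-tight* if its endpoints and the apexes of all ears on it fit in a horizontal strip whose height exceeds the span of the edge by at most $R/16$.

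**Lemma 10.** *Consider a planar straight-line drawing of $C(d)$, for $d\ge1$, with base $st$, hull area at most $A$, and height at most $R$. Either some side of an ear on $st$ has hull area at most $2^{-190}A$, or some ear on $st$ has an apex $x$ for which both $sx$ and $xt$ are $R$-tight.*

*Proof.* At least $4096$ apexes lie on the same side of the line $st$. Since edges do not cross, the triangles that they form with $st$ are nested. Take $4096$ of them, $T_1\subset\dots\subset T_{4096}$, and let $x_j$ and $a_j$ be the apex and the area of $T_j$. By connectivity, the ear with apex $x_j$ lies inside $T_{j+1}$ and outside $T_{j-1}$, apart from $s$ and $t$, whenever these triangles exist.

First, suppose that $a_{j-1}\le\frac{15}{16}a_{j+1}$ for all $1<j<4096$. Then
$$a_2\le(15/16)^{2047}A<2^{-190}A,$$
and the ear with apex $x_1$ lies in $T_2$. This gives the first alternative.

Otherwise, choose $j$ with $a_{j-1}>\frac{15}{16}a_{j+1}$. Let $\Delta$ be the set of points of $T_{j+1}$ whose distance from the line $st$ is at least $15/16$ that of $x_{j+1}$. This is a copy of $T_{j+1}$ scaled by $1/16$, so it has height at most $R/16$. It contains $x_{j-1}$, $x_j$, and $x_{j+1}$.

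Let $z$ be any neighbor of $s$ in the ear with apex $x_j$. The segment $sz$ runs inside $T_{j+1}$ and outside $T_{j-1}$, so it leaves $s$ between the rays toward $x_{j-1}$ and $x_{j+1}$. Hence $z$ lies in the triangle $s\,x_{j+1}\,p$, where $p$ is the point at which the ray from $s$ through $x_{j-1}$ meets the segment $tx_{j+1}$. The point $p$ is farther from the line $st$ than $x_{j-1}$ is, so $p\in\Delta$.

Thus all apexes on $sx_j$ lie in the convex hull of $s$ and $\Delta$. This hull has height at most $|y(s)-y(x_j)|+R/16$, so $sx_j$ is $R$-tight. By symmetry, so is $x_jt$. ∎

**Lemma 11.** *Every planar straight-line drawing of $C(d)$, for $d\ge3$, with hull area $A$ and height $R$ contains a copy of $C(d-3)$ that has hull area at most $2^{-190}A$ or height at most $9R/16$.*

*Proof.* Apply Lemma 10 to the base $st$. Unless its first alternative holds, we obtain an $R$-tight edge $sx$. Apply the lemma again, with the same $A$ and $R$, to the copy of $C(d-1)$ on $sx$. If the first alternative holds in either application, we are done. Otherwise we obtain an apex $z$ such that all three edges of the triangle $sxz$ are $R$-tight.

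One of these three edges has span at most $R/2$. Its endpoints and the apexes on it therefore fit in a strip of height $9R/16$. By Lemma 1, an entire ear on this edge lies in the strip, and that ear contains a copy of $C(d-3)$. ∎

**Theorem 4.** *For every sufficiently large $n$ there is an $n$-vertex 2-tree all of whose planar straight-line grid drawings have area $\Omega(n^{1.01})$.*

*Proof.* Choose the largest $m$ for which $C(3m+1)$ has at most $n/2$ vertices, so that $n=\Theta(2^{42m})$. Add ears of weight one on its base until there are $n$ vertices. Consider any straight-line grid drawing of the result. After exchanging the axes if necessary, its width is at least its height. By Frati's theorem the width is then $\Omega(n)$.

Apply Lemma 11 a total of $m$ times, each time to the copy produced by the previous application. Neither the hull area nor the height ever increases. The final copy is a $C(1)$ and contains a grid triangle, so it has hull area at least $1/2$ and height at least one.

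If at least $m/4$ of the applications reduce the hull area by a factor of $2^{190}$, then the drawing has area at least $2^{47.5m-1}=\Omega(n^{1.13})$. Otherwise, at least $3m/4$ of them reduce the height by a factor of $16/9$. In this case the drawing has height at least
$$(16/9)^{3m/4}\ \ge\ 2^{0.62m}\ =\ \Omega(n^{0.014}),$$
and multiplying by its width gives the result. ∎

## References

1. M. A. Bekos, G. Da Lozzo, F. Frati, S. Gupta, P. Kindermann, G. Liotta, I. Rutter, and I. G. Tollis. Weakly leveled planarity with bounded span. In *Proc. Graph Drawing and Network Visualization*, 2024.
2. T. Biedl. Small drawings of outerplanar graphs, series-parallel graphs, and other planar graphs. *Discrete Comput. Geom.*, 45(1):141–160, 2011.
3. T. Biedl, T. M. Chan, and A. López-Ortiz. Drawing $K_{2,n}$: A lower bound. *Inform. Process. Lett.*, 85(6):303–305, 2003.
4. V. Blažej, J. Fiala, and G. Liotta. On the edge-length ratio of 2-trees. In *Proc. Graph Drawing and Network Visualization*, 2020.
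5. M. Borrazzo and F. Frati. On the planar edge-length ratio of planar graphs. *J. Comput. Geom.*, 11(1), 2020.
6. T. M. Chan. A near-linear area bound for drawing binary trees. *Algorithmica*, 34(1):1–13, 2002.
7. T. M. Chan. Tree drawings revisited. In *Proc. Symposium on Computational Geometry*, 2018. arXiv:1803.07185.
8. H. de Fraysseix, J. Pach, and R. Pollack. How to draw a planar graph on a grid. *Combinatorica*, 10(1):41–51, 1990.
9. G. Di Battista and F. Frati. A survey on small-area planar graph drawing. arXiv:1410.1006, 2014.
10. G. Di Battista and R. Tamassia. Algorithms for plane representations of acyclic digraphs. *Theoret. Comput. Sci.*, 61:175–198, 1988.
11. D. Eppstein and M. T. Goodrich. Succinct greedy graph drawing in the hyperbolic plane. arXiv:0806.0341, 2008.
12. F. Frati. Lower bounds on the area requirements of series-parallel graphs. *Discrete Math. Theor. Comput. Sci.*, 12(5):139–174, 2010.
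13. F. Frati, M. Patrignani, and V. Roselli. LR-drawings of ordered rooted binary trees and near-linear area drawings of outerplanar graphs. In *Proc. ACM-SIAM Symposium on Discrete Algorithms*, 2017. arXiv:1610.02841.
14. L. J. Guibas and F. F. Yao. On translating a set of rectangles. In *Proc. ACM Symposium on Theory of Computing*, 1980.
15. J. A. Wald and C. J. Colbourn. Steiner trees, partial 2-trees, and minimum IFI networks. *Networks*, 13:159–167, 1983. (For the completion of series-parallel graphs to 2-trees used in Section 2.)
16. W. Schnyder. Embedding planar graphs on the grid. In *Proc. ACM-SIAM Symposium on Discrete Algorithms*, 1990.
17. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.*, 26(3):362–391, 1983.
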